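# Intersection problem for hyperbolic free-by-cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which hyperbolic free-by-cyclic groups have solvable subgroup intersection problem. The problem is solvable if and only if no two subgroups of the form $F_k\rtimes\mathbb Z$ meet in an infinite subgroup that has infinite index in both. The same criterion decides the solvability of the coset intersection problem, and it holds in every cubulated hyperbolic group that is virtually free-by-cyclic. The positive half rests on a tameness theorem: the convex core of a finitely generated subgroup is a compact set with finitely many periodic ends attached. The negative half builds a counter machine from any two overlapping fibrations.

## 1. Introduction

Two finitely generated subgroups of a free group meet in a finitely generated subgroup, whose generators can be read off a product of finite graphs. In a group without this property, called *Howson's property*, one must first find out whether the intersection is finitely generated. We use the terminology of Delgado, Ventura and Zakharov [DVZ]. Subgroups are always given by finite generating sets.

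**Subgroup intersection problem, SIP.** Given $H$ and $K$, decide whether $H\cap K$ is finitely generated, and if so compute generators.

**Coset intersection problem, CIP.** Given $H,K$ and elements $u,v$, decide whether $Hu\cap Kv$ is empty, and if not find an element of it.

**Twofold and extended problems, TIP and ESIP.** TIP asks for both of the above. ESIP asks for SIP, and for CIP on the inputs with $H\cap K$ finitely generated.

CIP is equivalent to membership in double cosets, and it contains the subgroup membership problem.

It is shown in [DVZ] that ESIP is solvable for right-angled Artin groups of Droms type. That paper asks where solvability stops, the test case being the group of the path on four vertices. Kazachkov [Ka] recently proved that CIP is unsolvable in this group. The group is free-by-cyclic, and it is an amalgam of two copies of $F_2\times\mathbb Z$ along $\mathbb Z^2$. This suggests that the obstruction is the overlap of two fibrations. We prove that for hyperbolic free-by-cyclic groups it is the only obstruction.

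These groups are a demanding test. No group $F_n\rtimes\mathbb Z$ with $n\ge2$ is Howson [BW]. The hyperbolic ones can have subgroups distorted beyond every tower of exponentials [BDR], while the general intersection algorithms for hyperbolic groups need quasiconvex input [KMW]. Linton [Li] proved that finitely generated free-by-cyclic groups are locally quasiconvex relative to their maximal subgroups of the form $F_k\rtimes\mathbb Z$. Inside those subgroups he lists even the membership problem as open.

**Definition 1.1.** A subgroup is *fibred* if it is isomorphic to some $F_k\rtimes\mathbb Z$ with $1\le k<\infty$. Two fibred subgroups *cross* if their intersection is infinite and has infinite index in both. A group is *nested* if no two of its fibred subgroups cross.

### 1.1 Results

**Theorem 1.2.** *Let $G$ be a hyperbolic group of the form $F_n\rtimes\mathbb Z$ or, more generally, a cubulated hyperbolic group that is virtually free-by-cyclic with free kernel of any rank. If $G$ is nested, then TIP is solvable in $G$. Otherwise SIP, CIP and ESIP are all unsolvable in $G$.*

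The class in the theorem contains every coherent cubulated hyperbolic group of cohomological dimension two [FLS], and every cubulated hyperbolic one-relator group [KL].

The theorem follows from three results. In each of them $G=F_n\rtimes\mathbb Z$ is hyperbolic.

**Theorem 1.3.** *If two subgroups of $G$ cross, then the group they generate contains finitely generated subgroups $H,K,K^+$ and an element $g$ such that $H\cap K=1$ and neither of the following sets is recursive:*
$$\{x\in\mathbb Z: g^x\in HK\},\qquad \{x\in\mathbb Z: g^{-x}Hg^x\cap K^+\text{ is finitely generated}\}.$$

*Tame* subgroups are defined in §2.3. Roughly, their convex core is compact apart from finitely many periodic ends, each coming from a fibration of a fibred subgroup.

**Theorem 1.4.** *Every nested quasiconvex subgroup of $G$ has a finite-index subgroup all of whose finitely generated subgroups are tame.*

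**Theorem 1.5.** *Let $L\le G$ be nested and quasiconvex. If all finitely generated subgroups of $L$ are tame, then TIP is solvable in $L$.*

Theorem 1.4 is an analogue of the subgroup tameness theorem for hyperbolic 3-manifolds. For fully irreducible monodromy it shows that a finitely generated subgroup is quasiconvex or contains a fibre or semi-fibre of a finite-index subgroup. This is a form of the tameness conjecture recorded in [Li, Conjecture 1.3].

**Corollary 1.6.** *Let $\varphi\in\operatorname{Aut}(F_n)$ be fully irreducible and atoroidal.*

1. *TIP is solvable in $F_n\rtimes_\varphi\mathbb Z$.*
2. *The hyperbolic group $(F_n*F_n)\rtimes_{\varphi*\varphi}\mathbb Z$ has solvable membership problem, but unsolvable SIP and CIP.*

Several ideas are borrowed. The encoding of machines by arithmetic progressions goes back to Minsky and Conway, and we use it as in [Ka]. Gluing virtual fibres with mismatched slopes is how Sun [Su] builds non-separable subgroups. Section 4 uses the Euler characteristic count of Feighn and Handel [FH1] and Dunwoody's tracks. It extends the theorem of Bestvina, Feighn and Handel [BFH1] that a finitely generated subgroup carrying the lamination of a fully irreducible automorphism has finite index.

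**Question 1.7.** Can one decide from $\varphi$ whether $F_n\rtimes_\varphi\mathbb Z$ is nested? What replaces nestedness when the group is not hyperbolic?

Section 2 collects background and reduces Theorem 1.2 to Theorems 1.3–1.5. These are proved in Sections 3, 4 and 5.

## 2. Preliminaries

### 2.1 Algorithmic aspects

All four problems pass to finitely generated subgroups.

**Lemma 2.1.** *TIP passes from a finite-index subgroup $G'$ to the whole group.*

*Proof.* We may assume that $G'$ is normal. Compute generators of $H'=H\cap G'$ and $K'=K\cap G'$, and transversals $\{h_i\}$ and $\{k_j\}$ for them in $H$ and $K$. Then $Hu\cap Kv$ is the union of the sets $H'h_iu\cap K'k_jv$. Each of these is visibly empty or is a translate of an intersection of cosets in $G'$. This solves CIP. Taking $u=v=1$ gives coset representatives for $H'\cap K'$ in $H\cap K$, which solves SIP. ∎

### 2.2 Free-by-cyclic groups

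From now on $G=F\rtimes_\varphi\mathbb Z$ is hyperbolic, with $F$ a non-abelian free group of finite rank, and $\operatorname{ht}\colon G\to\mathbb Z$ is the projection. The group $G$ is torsion-free, and $\varphi$ has no periodic conjugacy classes.

Let $f\colon\Theta\to\Theta$ be a graph map representing $\varphi$, and let $X$ be its mapping torus. Write $\widetilde X$ for the universal cover and $X_H=H\backslash\widetilde X$. The 1-skeleton of $\widetilde X$ is $\delta$-hyperbolic. It consists of *horizontal trees*, one at each *level* $l\in\mathbb Z$, joined by *vertical edges*. The map $f$ lifts to a quasi-isometry from each horizontal tree to the next. We write $f_\#\sigma$ for the tightened image of a path $\sigma$.

We use the following facts.

**(P1)** Every finitely generated $H\le G$ has a finite aspherical presentation. If $H\not\le F$, it is an HNN extension of a finitely generated subgroup of $F$. If $H$ is not cyclic, then $H$ is fibred if and only if $\chi(H)=0$, and this happens if and only if $H\not\le F$ and $H\cap F$ is finitely generated [FH1]. Here and below we use that an automorphism of $F$ cannot map a finitely generated subgroup properly into itself [BFH2, Lemma 6.0.6].

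**(P2)** For $1\ne B\le F$, the union of the minimal $B$-subtrees of all the horizontal trees is quasiconvex. Indeed, levelwise nearest-point projection is a coarsely Lipschitz retraction onto it; this is Mitra's argument [Mj]. In particular, fibred subgroups are quasiconvex.

**(P3)** $G$ acts freely and cocompactly on a CAT(0) cube complex [HaW]. Its quasiconvex subgroups are virtual retracts and are separable [Ag, HW]. The convex hull of a quasiconvex set in the cube complex lies in a bounded neighbourhood of that set [Hag].

**(P4)** Let $Y=Y_0\cup E$, with $Y_0$, $E$ and $Y_0\cap E$ connected. If $\pi_1Y_0\to\pi_1Y$ is onto, then $\pi_1E$ and $\pi_1(Y_0\cap E)$ have the same image in $\pi_1Y$. Indeed, the preimage of $Y_0$ in $\widetilde Y$ is connected, so each lift of $E$ is attached to it along a single lift of $Y_0\cap E$.

Although $G$ is not Howson, its fibred subgroups behave as if it were.

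**Proposition 2.2.** *Let $H\le G$ be finitely generated, let $R\le G$ be fibred, and put $A=R\cap F$. Then $H\cap R$ is finitely generated. Moreover, $H\cap gAg^{-1}\neq1$ for only finitely many double cosets $HgR$.*

*Proof.* By M. Hall's theorem, $A$ is a free factor of a finite-index subgroup $F'\le F$. Some $r\in R\setminus F$ normalises $F'$. Replace $G$ by $F'\langle r\rangle$, $R$ by $A\langle r\rangle$, and $H$ by the intersections of finitely many of its conjugates with $F'\langle r\rangle$. We may thus assume that $A$ is a free factor of $F$ and that $G=FR$. The cosets $gR$ then correspond bijectively to the conjugates of $A$ in $F$.

If $H\le F$, both claims are classical. Otherwise put $K=H\cap F$. By Kurosh's theorem, the non-trivial groups $K\cap gAg^{-1}$, one for each double coset $KgR$, form a free factor system of $K$. So the direct sum of their first rational homology groups is a submodule of $H_1(K;\mathbb Q)$.

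The latter is a finitely generated module over the Noetherian ring $\mathbb Q[H/K]$. Our submodule splits as a direct sum over the double cosets $HgR$. Hence only finitely many summands are non-zero, which is the second claim. Also, $H_1(H\cap A;\mathbb Q)$ is finitely generated over $(H\cap R)/(H\cap A)$, so $H\cap R$ has finite first Betti number.

By (P1), $H$ is an HNN extension of a finitely generated $B\le F$. Let $H\cap R$ act on the Bass–Serre tree. The vertex stabilisers are intersections of $A$ with conjugates of $B$, so they are finitely generated. Only finitely many orbits of them are non-trivial, by the case of subgroups of $F$ applied to $B$. The quotient graph has finite rank, because the first Betti number of $H\cap R$ is finite. Hence $H\cap R$ is finitely generated. ∎

### 2.3 Tubes

Let $L\le G$ be quasiconvex and let $H\le L$ be finitely generated. A *tube* of $H$ is a pair $(A,s)$ with the following properties:

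- $A\le H$ is non-trivial and finitely generated, $s\in L$, and $sAs^{-1}\le A$;
- the group $S=\langle A,s\rangle$ has a homomorphism $\psi\colon S\to\mathbb Z$ with $\psi(A)=0$ and $\psi(s)=1$.

Then $S$ is an ascending HNN extension of $A$, so it is fibred by (P1). The kernel of $\psi$ is $N=\bigcup_n s^{-n}As^n$. In particular:

$(*)$ if $B\subset N$ is finite, then $s^nBs^{-n}\subset A$ for all large $n$.

Fix a vertex $o\in\widetilde X$. Let $\Omega_H$ be the $10\delta$-neighbourhood of the union of the geodesics joining points of $Ho$. Axes of elements of $H$ lie uniformly close to $\Omega_H$. Hence so does any point moved a bounded distance by a non-trivial element of $H$. This applies to the points $s^no$, $n\ge0$, of a tube.

**Definition 2.3.** $H$ is *tame* if it has finitely many tubes $(A_i,s_i)$ such that:

- **(T1)** $\Omega_H$ lies in a bounded neighbourhood of $Ho\cup\bigcup_iH\{s_i^no:n\ge0\}$;
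- **(T2)** for every $r$ and all large $n$, if $d(s_i^no,\,hs_j^mo)\le r$ with $h\in H$ and $m\ge0$, then $j=i$ and $h\in A_i$.

The definition does not depend on $o$ or on the geometric model. Taking $m=0$ in (T2) shows that each ray $s_i^no$ leaves every neighbourhood of $Ho$. Quasiconvex subgroups are tame, with no tubes.

### 2.4 Proof of the main result

*Proof of Theorem 1.2.* By [KL, Theorems 1.1 and 1.12], the group has a finite-index subgroup $L$ that embeds quasiconvexly in a hyperbolic group $F\rtimes\mathbb Z$. For virtually free groups this is clear. Nestedness is unchanged on passing to a finite-index subgroup. If $L$ is not nested, apply Theorem 1.3. If it is, apply Theorems 1.4 and 1.5, and then Lemma 2.1. ∎

*Proof of Corollary 1.6.* Every non-trivial finitely generated subgroup of $F_n$ with $\varphi$-periodic conjugacy class has finite index [BFH1, Proposition 2.4]. So every fibred subgroup of $R=F_n\rtimes_\varphi\langle t\rangle$ has finite index, and $R$ is nested. This gives (1).

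The second group is $R*_{\langle t\rangle}R$, which is hyperbolic by [BF], and its two factors cross. By [KWM], membership is solvable in an amalgam over a cyclic group if three things can be done in the factors: testing membership, intersecting a finitely generated subgroup with the edge group, and deciding whether it meets a coset of the edge group. Part (1) supplies all three. ∎

## 3. The crossing case

This section proves Theorem 1.3. Let $R_1$ and $R_2$ cross, and put $C=R_1\cap R_2$. This is a quasiconvex subgroup by (P2).

### 3.1 Preparation

By Gitik's theorem [Gi, Theorem 1], subgroups $C\le R_i'\le R_i$ generate $R_1'*_CR_2'$, provided all their elements shorter than a certain constant lie in $C$. Since $C$ is separable, we may pass to finite-index subgroups and assume that $\langle R_1,R_2\rangle=R_1*_CR_2$. Choose an epimorphism $\xi\colon C\to\mathbb Z$ with $\operatorname{ht}|_C=c\,\xi$ for some $c\ge0$. If $C\le F$, any epimorphism will do.

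Fix $d\ge2$. By [Ar], there is $g_i\in R_i$ such that $\langle C,g_i\rangle=C*\langle g_i\rangle$ is quasiconvex. A finite-index subgroup of $R_i$ retracts onto this group. Pulling back the kernel of $C*\langle g_i\rangle\to\mathbb Z/d$, we obtain a finite-index subgroup $V_i\le R_i$ that retracts onto the free product of the groups
$$C_{ij}=g_i^jCg_i^{-j},\qquad 0\le j<d.$$
We regard $\xi$ as defined on each $C_{ij}$. There are homomorphisms $\eta_{ij}\colon V_i\to\mathbb Z$ equal to $\xi$ on $C_{ij}$ and zero on the other factors. In particular, for each $i$ the double cosets $V_ig_i^jC$ are distinct.

**Lemma 3.1.** *There is $k\ge1$ with the following property. Suppose that $a_0,\dots,a_{d-1}$ all equal $1$, or all lie in $\{n,n+1\}$ for some $n\ge k$. Then there is $\psi\colon V_i\to\mathbb Q$ with finitely generated kernel such that $\psi|_{C_{ij}}=a_j\xi$ for all $j$.*

*Proof.* Having finitely generated kernel is an open condition on the direction of a rational character [BNS], and it holds for $\operatorname{ht}|_{V_i}$. If $c=0$, take $\psi=q\operatorname{ht}+\sum a_j\eta_{ij}$ with $q$ large. If $c>0$, take $\psi=\operatorname{ht}/c$ in the first case, and $\psi=(n/c)\operatorname{ht}+\sum(a_j-n)\eta_{ij}$ in the second. ∎

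A *rule* is a partial map $\alpha+pz\mapsto\beta+qz$ ($z\in\mathbb Z$), where $p,q\ge1$. There are finitely many rules with pairwise disjoint domains, and a progression $M\mathbb Z$ disjoint from these domains, such that the set of integers whose forward orbit reaches $M\mathbb Z$ is not recursive. To obtain them, encode the configuration $(\text{state},u,v)$ of a universal two-counter machine as $\text{state}+M2^u3^v$, with halting state $0$; see [Ka, §3].

Add the rule $Mz\mapsto M+Mz$. Let $\mathcal C$ be the graph on $\mathbb Z$ with one edge for each application of a rule. Every vertex has at most one outgoing edge, so every component has at most one cycle. The component of $0$ is a tree and is not recursive.

Add a last rule $Mz\mapsto Mz$, and call the resulting graph $\mathcal C^+$. The component of $0$ is the only one of infinite rank in $\mathcal C^+$.

### 3.2 Proof of Theorem 1.3

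Let $d$ be twice the number of rules, and take $k$ from Lemma 3.1. We build a subdivided rose $B$, with central vertex $v_0$ and one petal for each rule. Each end of an edge will carry an affine map $z\mapsto az+r$, with *slope* $a$ and *offset* $r$.

For the rule $\alpha+pz\mapsto\beta+qz$, choose integers $kp=n_0,n_1,\dots,n_l=kq$, all at least $k$, with $l\ge1$ and $|n_i-n_{i-1}|=1$. The petal has edges $e_0,\dots,e_l$.

- At the vertex between $e_{i-1}$ and $e_i$, these edges have slopes $n_i$ and $n_{i-1}$ respectively, and offset $0$.
- At $v_0$, the edges $e_0$ and $e_l$ have slope $1$, and offsets $k\alpha$ and $k\beta$ respectively.

If necessary, insert one more vertex with slopes $1$ and offsets $0$, so that the petal has even length. Then $B$ is bipartite; let $v_0$ have type $1$.

Let $\mathcal D$ be the graph with vertices $(v,y)$, for $v$ a vertex of $B$ and $y\in\mathbb Q$. For each edge of $B$ and each $z\in\mathbb Z$, it has an edge joining $(v,az+r)$ to $(v',a'z+r')$, where these are the affine maps at the two ends. The graph $\mathcal D$ immerses in $B$.

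Since $n_{i-1}$ and $n_i$ are coprime, the lifts of a whole petal are exactly the paths from $(v_0,k(\alpha+pz))$ to $(v_0,k(\beta+qz))$. Incomplete lifts are dead ends. So the component of $(v_0,kx)$ is homotopy equivalent to the component of $x$ in $\mathcal C^+$. Omitting the last petal gives $\mathcal C$ in the same way.

Make $B$ a graph of groups. Put $V_i$ at each vertex of type $i$ and $C$ on each edge, attaching the edges at a vertex to different subgroups $C_{ij}$. The double cosets $V_ig_i^jC$ are distinct, so this graph of groups immerses in $R_1*_CR_2$. Hence its fundamental group embeds in $G$ [Ba].

At each vertex $v$, choose by Lemma 3.1 a character $\psi_v$ with finitely generated kernel that realises the slopes at $v$. Let $H$ be the fundamental group of the subgraph of groups with vertex groups $\ker\psi_v$ and edge groups $\ker\xi$. It is finitely generated.

For each end of an edge at $v$, choose an element $\gamma$ of the vertex group with $\psi_v(\gamma)=-r$, where $r$ is the offset. This is possible because non-zero offsets occur only with slope $1$. Replacing each edge $e$ by $\gamma e\gamma'^{-1}$ defines an embedding $\omega\mapsto\bar\omega$ of the free group $\pi_1(B,v_0)$. Let $K^+$ be its image, and let $K$ be the image of the free factor that omits the last petal. Finally, choose $g\in V_1$ with $\psi_{v_0}(g)=k$.

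For a reduced loop $\omega$, the word $g^x\bar\omega g^{-x'}$ is reduced in the graph of groups. By the normal form theorem, it lies in $H$ if and only if one can move an element $c_i\in C$ across its $i$-th edge, for every $i$, so that all the vertex syllables fall into the kernels. Putting $z_i=\xi(c_i)$, these conditions say exactly that $\omega$ lifts to a path in $\mathcal D$ from $(v_0,kx)$ to $(v_0,kx')$.

It follows that $g^{-x}Hg^x\cap K^+\cong\pi_1(\mathcal C^+,x)$ and that $H\cap K\cong\pi_1(\mathcal C,0)=1$. Also, $g^x\in HK$ if and only if $x$ is connected to $0$ in $\mathcal C$. This proves the theorem. ∎

## 4. The nested case: tameness

Most of this section is devoted to the following statement.

**Proposition 4.1.** *If $G$ is nested and $\varphi^{\pm1}$ are rotationless, then every finitely generated $H\le G$ is tame.*

Rotationless is meant in the sense of [FH2]. Some power of any automorphism is rotationless, and the property is inherited by powers and by restrictions to invariant free factors.

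We argue by induction on the rank of $F$. We may assume that $H$ is not cyclic, so that $H\cap F$ is not cyclic either. After replacing $\varphi$ by a power, we may also assume that $H\le F$ or $\operatorname{ht}(H)=\mathbb Z$.

The plan is to discard the parts of $X_H$ that flare under $f$, and then to count. The count shows that, outside finitely many periodic ends, $\Omega_H$ runs along smaller mapping tori, where induction applies.

### 4.1 Preparation

Let $\mathcal A$ be a maximal proper $\varphi$-invariant free factor system, possibly empty. Take $f\colon\Theta\to\Theta$ to be a completely split relative train track map realising $\mathcal A$ [FH2, Theorem 4.28]. Call the edges of the highest stratum *top edges*, and let $\Theta_0$ be the union of the other edges and all the vertices. By maximality, the non-contractible components of $\Theta_0$ realise $\mathcal A$.

The highest stratum grows exponentially. Otherwise it is a single edge and $\varphi$ preserves a one-edge free splitting. Then $G$ splits over $\mathbb Z$ with fibred vertex groups, and two adjacent vertex stabilisers cross.

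We use the following standard properties [BH, FH2]. The transition matrix of the top stratum is primitive. The image of a top edge begins and ends with top edges. Call a path *legal* if it has no illegal turn in the top stratum. One can give the top edges positive *weights*, and the other edges weight zero, so that $f_\#$ takes legal paths to legal paths and multiplies their weight by some $\lambda>1$. For a top edge $e$, the path $f^j_\#(e)$ is legal; it is called a *$j$-tile*.

Choose $f'\colon\Theta'\to\Theta'$ in the same way for $\varphi^{-1}$ and $\mathcal A$. Everything proved below for $f$ also holds for $f'$.

The top laminations of $f$ and $f'$ form a dual pair. This pair is not geometric, because $\varphi$ has no periodic conjugacy classes. So its non-attracting subgroup system is a proper invariant free factor system containing $\mathcal A$ [HM, Theorem F], and hence equals $\mathcal A$. The weak attraction theorem [HM, Theorem H] then gives:

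**(WA)** If a line in $\Theta$ crosses a top edge, then either its forward iterates eventually contain every tile of $f$, or its backward iterates, realised in $\Theta'$, eventually contain every tile of $f'$.

Let $X_0\subset X$ be the mapping torus of $f|_{\Theta_0}$. A *piece* of a cover of $X$ is a component of the preimage of $X_0$. The stabiliser of a piece of $\widetilde X$ is either cyclic or of the form $A\rtimes\mathbb Z$ with $[A]\in\mathcal A$. In the second case we call the piece *large*, and the inductive hypothesis applies to its stabiliser.

The stabilisers of two distinct large pieces have no non-trivial common element in $F$, so their intersection is cyclic. By nestedness it is trivial. Since the stabilisers are quasiconvex, distinct large pieces have uniformly bounded coarse intersections.

The *frontier* of a piece $W$ is the following graph $\Phi(W)$. Its vertices are the ends of top edges that lie in $W$. The boundary of the 2-cell above a top edge alternates between top edges and possibly trivial paths in pieces. Each such path in $W$ is an edge of $\Phi(W)$.

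**Lemma 4.2.** *Every finite connected cover of a component of $X_0$ has connected frontier.*

*Proof.* By separability it suffices to treat a piece $W$ of a finite cover of $X$. Suppose that $\Phi(W)$ is disconnected. Replace $W$ by copies $W_1,W_2,\dots$, one for each component of $\Phi(W)$, and attach the top edges and their 2-cells to the corresponding copies. The result is the mapping torus of a self-map of a finite graph $\Theta''$ immersed in $\Theta$.

The image of a top edge begins and ends with top edges. So, following vertical edges in the frontier, we find a top edge $e_i$ attached to $W_i$ at a periodic component of the horizontal graph of $W$. Every top edge lies in the middle of arbitrarily long tiles, and these lift to $\Theta''$. Hence $e_i$ lies in the core of a periodic component of $\Theta''$.

Let $L_i\le G$ be the image of the fundamental group of the component containing $W_i$, based in $W$. It is fibred and contains $\pi_1W\ne1$. In $\widetilde X$, a lift of $e_1$ at the chosen lift of $W$ lies in a minimal subtree of $L_1\cap F$. It does not lie in the corresponding subtree of $L_2\cap F$, because that end of $e_1$ is not attached to $W_2$. So $L_1\cap L_2$ has infinite index in $L_1$. By symmetry it has infinite index in $L_2$, and $L_1$ and $L_2$ cross, a contradiction. ∎

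We will use two consequences. First, the stabiliser of a component of $\Phi(\widetilde W)$ is profinitely dense in the stabiliser of the piece $\widetilde W\subset\widetilde X$. Second, an infinite cyclic cover of a finite cover of a component of $X_0$ has connected frontier, since all its finite cyclic quotients do.

### 4.2 Heavy edges

Let $\Theta_H$ be the preimage of $\Theta$ in $X_H$, and let $\Gamma$ be its core. The preimage of $\Gamma$ in $\widetilde X$ is the union of the minimal subtrees $T_l$ of $H\cap F$ at the various levels $l$. We take $o$ to be a branch point of $T_0$.

A *natural edge* of a core graph is a maximal path with no branch point in its interior. If $\Gamma'$ is a finite core graph immersed in $\Theta_H$, let $f_\#\Gamma'$ be the core graph obtained by applying $f$ and folding.

**Lemma 4.3.** *There are finite core graphs $\Gamma_n$ immersed in $\Theta_H$ such that:*

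1. *every finite subgraph of $\Gamma$ lifts to $\Gamma_n$ for all large $n$;*
2. *$\Gamma_n$ and $f_\#\Gamma_n$ have a common subgraph over $\Theta_H$, and all but boundedly many natural edges of either graph lie in it and are natural edges of both.*

Here and below, "boundedly many" means bounded independently of $n$.

*Proof.* If $H\le F$, then $\Gamma$ has one finite component at each level. Let $\Gamma_n$ be the union of those at levels $-n,\dots,n$.

Suppose that $\operatorname{ht}(H)=\mathbb Z$, so that $\Theta_H$ is connected. Fix a vertex $x$ and a path in $\Theta_H$ from $x$ to $f(x)$. Together with the vertical edge at $x$, this path defines an element $s\in H$, which acts on $H\cap F$ by an automorphism $\theta$. Choose $b_1,\dots,b_r\in H\cap F$ that generate a non-cyclic group and, together with $s$, generate $H$.

Form a complex from the path, the vertical edge, and loops at $x$ reading the elements $\theta^i(b_l)$ for $|i|\le n$. Above each loop with $i<n$, attach the strip of 2-cells that lies above it in $X_H$. Fold until the complex immerses in $X_H$, and call the result $Y$.

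The horizontal graph $\Gamma^+$ of $Y$ is connected. So is the subgraph $\Gamma^\circ$ formed by the bottoms of its vertical edges and 2-cells. In $\pi_1Y$, the strips show that $s$ conjugates each $\theta^i(b_l)$ with $i<n$ to the next one. So $\pi_1Y$ is generated by $r+1$ elements, and
$$\operatorname{rank}\Gamma^+-\operatorname{rank}\Gamma^\circ=-\chi(Y)\le r.$$

Let $\Gamma_n$ be the core of the cover of $\Theta_H$ corresponding to $f_*^{-1}(\pi_1\Gamma^+)$. Then $f_\#\Gamma_n$ is the core of $\Gamma^+$. The graph $\Gamma^\circ$ lifts to this cover. The lift is injective, since two vertices with the same lift would have vertical edges in $Y$ with the same label and the same upper endpoint.

Thus the core of $\Gamma^\circ$ is a common subgraph of $\Gamma_n$ and $f_\#\Gamma_n$, of corank at most $r$ in each. This gives (2). Part (1) holds because $\pi_1\Gamma_n$ contains the $\theta^i(b_l)$ for $-n\le i<n$. ∎

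Write $f_c\sigma$ for $f_\#\sigma$ with $c$ edges removed from each end. Let $T$ be a subtree without leaves of a horizontal tree, and let $T'$ be the subtree of the next horizontal tree with the same ends. Since $f$ is a quasi-isometry of trees, we can fix $c$, independent of $T$, so that the following hold.

**(Q1)** The map $f$ takes branch points of $T$ to within distance $c$ of branch points of $T'$. For every segment $\sigma\subset T$ we have $f_c\sigma\subset T'$.

**(Q2)** Let $\sigma$ be a natural edge of $T$ with $f_c\sigma$ non-trivial. Then $f_c\sigma$ lies in a natural edge $\sigma'$ of $T'$, called the *successor* of $\sigma$, which partitions the ends in the same way as $\sigma$. The endpoints of $\sigma'$ are within distance $c$ of the images of those of $\sigma$. If a segment $\tau\subset T$ misses the interior of $\sigma$, then $f_c\tau$ misses the interior of $\sigma'$.

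Choose $p$ so large that $f_c$ increases by at least $1$ the weight of every legal path of weight at least $p$. Call a path *heavy* if it contains a legal subpath of weight at least $p$.

A heavy natural edge has a heavy successor, and distinct ones have distinct successors. A *root* is a heavy natural edge that is not the successor of a heavy natural edge. A superscript $^-$ on a graph or tree indicates that the interiors of its heavy natural edges have been removed. Let $\mathcal W_n$ be the set of paths in $\Theta_H$ that lift to $\Gamma_n^-$.

**Lemma 4.4.**

1. *$\Gamma$ has finitely many roots, and every heavy natural edge is a root or an iterated successor of one. Only finitely many heavy natural edges have length below any given bound.*
2. *For each $k$, all but boundedly many heavy paths $\sigma\in\mathcal W_n$ of length at most $k$ satisfy $f_c\sigma\in\mathcal W_n$.*

*Proof.* By Lemma 4.3(2), the numbers of heavy natural edges in $\Gamma_n$ and in $f_\#\Gamma_n$ differ by a bounded amount. The successor map is injective, so $f_\#\Gamma_n$ has boundedly many roots. Being a root is a local condition by (Q2), so Lemma 4.3(1) gives the same bound for $\Gamma$. The rest of (1) holds because the largest weight of a legal subpath increases by at least $1$ at each step.

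For (2), lift $\sigma$ to $\Gamma_n^-$. Being heavy, it passes through a branch point. So $\tau=f_c\sigma$ lies within bounded distance of a branch point of $f_\#\Gamma_n$. By (Q2), $\tau$ misses the successors of heavy natural edges.

Hence $\tau$ is a path in $\Gamma_n^-$, unless it meets a root or one of the exceptional natural edges in Lemma 4.3(2). In that case $\tau$ lies within bounded distance of an endpoint of such an edge. This leaves boundedly many possibilities for $\sigma$. ∎

**Lemma 4.5.** *For each $r$ there is $\kappa$ such that every vertex at level $l$ within distance $r$ of $\Omega_H$ is within horizontal distance $\kappa$ of $T_l^-$.*

*Proof.* The set $\mathcal T=\bigcup T_l$ contains $Ho$ and is quasiconvex by (P2). So every geodesic between points of $Ho$ is shadowed by a chain of points of $\mathcal T$ with bounded steps.

Lift a root to $\mathcal T$, and let $\Sigma$ be the union of this lift and its iterated successors. By (Q2), the endpoints of these edges form two uniform quasigeodesic rays. The rays start a bounded distance apart, since there are finitely many roots. So their union $\partial\Sigma$ is uniformly quasiconvex.

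The edges making up $\Sigma$ have no branch points in their interiors. Hence a point of $\Sigma$ far from $\partial\Sigma$ is far from $\mathcal T\setminus\Sigma$. A chain that penetrates $\Sigma$ therefore enters and leaves near $\partial\Sigma$, and in between the geodesic stays near $\partial\Sigma$. So $\Omega_H$ stays close to $\mathcal T$, and far from the points deep inside heavy natural edges. ∎

### 4.3 Counting tiles

Call a set of vertices or edges of $X_H$ *narrow* if there is a constant $C$ such that each of its finite subsets is covered by a finite set of vertices with at most $C$ boundary edges. Narrowness is preserved by finite unions, by taking bounded neighbourhoods, and by changing the model $X$ of $G$.

**Lemma 4.6.** *For large $j$, the set of top edges $e$ of $X_H$ with $f^j_\#(e)\subset\Gamma^-$ is narrow.*

*Proof.* Let $E_n$ be the finite set of top edges $e$ with $f_\#^j(e)\in\mathcal W_n$. Every edge in the statement belongs to $E_n$ for all large $n$. We show that a fixed neighbourhood of $E_n$ has bounded boundary.

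*Step 1: $E_n$ is almost closed along frontiers.* Call a top edge of a tile *interior* if it is neither the first nor the last top edge. Fix $i$ such that every $i$-tile contains every top edge of $\Theta$ as an interior edge. In $X_H$, draw an arrow from each top edge $e$ to each interior top edge of $f^i_\#(e)$ and of $f^{i+1}_\#(e)$.

Choose $j$ so large that $j$-tiles stay heavy under $i+1$ applications of $f_c$, and are longer than the portions lost in these applications. Then the $j$-tile of the head of an arrow survives inside the $i$-th or $(i+1)$-st $f_c$-image of the $j$-tile of its tail. By Lemma 4.4(2), boundedly many arrows leave $E_n$.

The arrows form a covering of a finite strongly connected digraph. Such a digraph carries a circulation that is positive on every arrow. Lift it to the covering. The net flow out of the finite set $E_n$ is zero, so boundedly many arrows enter $E_n$.

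A top edge $e$ and any top edge of $f(e)$ are heads of two arrows with a common tail. Consequently the set $V_n$ of ends of edges in $E_n$ has bounded boundary in the frontiers of the pieces of $X_H$.

*Step 2: distance in a piece controls distance in its frontier.* We claim that for each $r$ there is $r'$ such that all but boundedly many $x\in V_n$ have this property: every end within distance $r$ of $x$ in its piece is within distance $r'$ of $x$ in the frontier.

Over a component of $X_0$ with cyclic fundamental group, this follows from Lemma 4.2, since the universal cover has connected frontier.

Now let $W$ be a component of $X_0$ with fibred fundamental group. The image of $\pi_1\Phi(W)$ in $\pi_1W$ is profinitely dense, so it contains a quasiconvex free subgroup of rank two. Represent a basis by two loops in $\Phi(W)$. Their lifts make the fibre over their base vertex into a 4-regular graph, in which $V_n$ has bounded boundary.

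In a 4-regular graph, a finite set has at least as many boundary edges as it has vertices outside the cores of the components of rank at least two. So all but boundedly many $x\in V_n$ over $W$ lie within bounded distance of such a core.

Lift such an $x$ to a large piece $\widetilde W$ with stabiliser $P$. Then $H\cap P$ is not cyclic, so it meets $F$ non-trivially. Moreover, $x$ lies near the axis of an element of $H\cap P$. By Proposition 2.2, there are finitely many $H$-orbits of such pieces, and the groups $H\cap P$ are finitely generated. By induction they are tame.

Discard boundedly many more points $x$, and choose the lift suitably. Then $x$ is within a fixed distance $\kappa$ of $s^mo$, where $(A,s)$ is one of finitely many tubes of the groups $H\cap P$ and $m$ is as large as we wish. We may also assume that a ball of any prescribed radius about $x$ in $\Phi(\widetilde W)$ consists of points of $V_n$ that were not discarded. By (T2), this ball lies in the $\kappa$-neighbourhood of $So$, where $S=\langle A,s\rangle$.

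That neighbourhood contains finitely many $S$-orbits of ends. So, if the radius is large enough, it contains the whole component of $\Phi(\widetilde W)$ through $x$. The stabiliser of this component then lies in finitely many cosets of $S$. It is profinitely dense in $P$, and $S$ is separable. Hence $S$ has finite index in $P$.

By Lemma 4.2, the frontier of $N\backslash\widetilde W$ is connected, where $N$ is the kernel of the character of the tube. So an end $x'$ within distance $r$ of $x$ has a translate $ax'$, with $a\in N$, that is joined to $x$ by a frontier path of bounded length. The element $s^{-m}as^m$ lies in a fixed finite subset of $N$. By $(*)$, $a\in H$ when $m$ is large. This proves the claim.

*Step 3.* Every edge path in $X_H$ is a concatenation of top edges and paths in pieces. By Steps 1 and 2, for each $r$, all but boundedly many $e\in E_n$ have all the top edges within distance $r$ of them in $E_n$. Choose $\rho$ so that every vertex is within distance $\rho$ of a top edge, and take $r=2\rho+2$. It follows that the $\rho$-neighbourhood of $E_n$ has bounded boundary. ∎

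### 4.4 Narrow sets lie in tubes

**Lemma 4.7.** *Let $\mathcal E\subset X_H$ be narrow. Then all but finitely many elements of $\mathcal E$ lie in finitely many disjoint open sets $O_i$ with compact boundary, of the following form. There is a tube $(A_i,s_i)$ of $H$, and a component $\widetilde O_i$ of the preimage of $O_i$, such that:*

- *the stabiliser of $\widetilde O_i$ in $H$ is $A_i$;*
- *$\widetilde O_i$ lies in a bounded neighbourhood of $A_i\{s_i^no:n\ge0\}$;*
- *$\widetilde O_i$ contains the $r$-ball about $s_i^no$, for every $r$ and all large $n$.*

*Proof.* Take finite sets $U_n$ with at most $C$ boundary edges that eventually cover each element of $\mathcal E$. After passing to a subsequence, each edge of $X_H$ is a boundary edge either for all large $n$ or for no large $n$. Let $Y_0$ be a finite connected subcomplex that carries $H$ and contains the edges of the first kind.

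If a component of the 1-skeleton outside $Y_0$ meets $\mathcal E$, then each of its vertices eventually lies in $U_n$. Such a component cannot contain more than $C$ disjoint rays. So $\mathcal E$ accumulates at finitely many ends of $X_H$, and each of these ends is isolated.

Fix one of these ends, and a ray converging to it outside $Y_0$. The boundary of a regular neighbourhood of the subcomplex spanned by $U_n$ is a disjoint union of *tracks*: connected two-sided graphs transverse to the 1-skeleton. They have bounded size. For large $n$, the ray starts in $U_n$ and eventually leaves it, so it crosses some track $\tau_n$ an odd number of times.

The tracks $\tau_n$ go to infinity. Once $\tau_n$ is disjoint from $Y_0$, it separates $X_H$, because $Y_0$ carries $H$. The sides of the $\tau_n$ away from $Y_0$ form a neighbourhood basis of our end.

There are finitely many co-oriented tracks of bounded size, up to isomorphism over $X$. So we find two isomorphic disjoint tracks $\tau,\tau'$ with far sides $O\supset O'$, where $O\setminus O'$ is relatively compact.

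By the argument for (P4), a component $\widetilde O$ of the preimage of $O$ is a half-space bounded by a single lift $\tilde\tau$. Its stabiliser $A$ in $H$ is the image of $\pi_1\tau$, which is finitely generated. Choose $s\in G$ taking $\tilde\tau$ to a lift of $\tau'$ in $\widetilde O$, respecting co-orientations. Then $s\widetilde O\subsetneq\widetilde O$.

The group $sAs^{-1}$ is the image of $\pi_1\tau'$. It lies in $H$ and preserves $s\widetilde O$, so it preserves $\widetilde O$. Hence $sAs^{-1}\le A$. No non-zero power of $s$ lies in $A$, so the required character $\psi$ exists.

Finally, $\widetilde O\subset AD\cup As\widetilde O$ for a compact set $D$, and the distance from $\tilde\tau$ to $s^n\widetilde O$ tends to infinity. Hence $\widetilde O\subset\bigcup_{n\ge0}As^nD$, and the points $s^no$ go arbitrarily deep into $\widetilde O$. In particular, $\langle A,s\rangle$ has finite index in $G$, and so $A\neq1$. ∎

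Apply Lemma 4.7 to the union of the narrow sets given by Lemma 4.6 for $f$ and for $f'$. Let $\mathcal O\subset\widetilde X$ be the preimage of $\bigcup O_i$. Its boundary lies in a bounded neighbourhood of $Ho$.

### 4.5 Proof of Proposition 4.1

**Lemma 4.8.** *There is $\kappa$ such that, for every $k$, the following holds. If $v\in\Omega_H\setminus\mathcal O$ is far enough from $Ho$, then $\Omega_H\cap B(v,k)$ lies in the $\kappa$-neighbourhood of a large piece.*

*Proof.* We first make two observations about such points $v$.

*(a) There is $\kappa_0$, independent of $k$, with the following property. If $x,y\in B(v,k)$ are vertices at the same level within distance $1$ of $\Omega_H$, then every top edge of the horizontal segment $[x,y]$ is within distance $\kappa_0$ of $x$ or $y$.*

By Lemma 4.5, $x$ and $y$ are close to $T_l^-$. By Lemma 4.4(1), no root and no short heavy natural edge lies near $v$. So, after removing a bounded amount from its ends, $[x,y]$ lies in $T_l^-$. By (Q2), any prescribed number of its iterates under $f_c$ also avoid the heavy natural edges.

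These iterates contain no $j$-tile, since $v$ is far from the preimage of the narrow set of Lemma 4.6. The same holds for $f'$ and the corresponding segment. If no $\kappa_0$ existed, a limit of such segments, centred at top edges, would be a line contradicting (WA).

*(b) There is $c_1$ such that, for any fixed $r$ and $v$ far enough from $Ho$, any two points of $\Omega_H$ at distance $r+c_1$ from $v$ are joined by a path in $\Omega_H$ whose distance from $v$ stays between $r$ and $r+2c_1$.*

Each of the two points is close to a geodesic from $v$ to a point of $Ho$. Join these two orbit points by a chain in $Ho$ with bounded steps, which exists because $H$ is finitely generated. The chain is far from $v$. So the geodesics from $v$ to consecutive points of the chain pass within $4\delta$ of each other at distance $r+c_1$ from $v$. There they lie within $2\delta$ of geodesics joining points of $Ho$. This gives the path.

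Now take points $v_i\in\Omega_H\setminus\mathcal O$ whose distance from $Ho$ tends to infinity. Translate them by elements of $G$ to a fixed vertex, and pass to a limit $\Omega$ of the translates of $\Omega_H$. The set $\Omega$ is connected and unbounded. It suffices to show that it lies uniformly close to a large piece.

Call a level *wide* if $\Omega$ meets it in a set of horizontal diameter greater than a large constant. Suppose that a level meets $\Omega$ and is not wide. Then it separates $\Omega$, and by (b) the part of $\Omega$ on one side has uniformly bounded diameter. Hence, after removing at most two sets of uniformly bounded diameter, $\Omega$ occupies an interval of wide levels.

By (a), the vertices at a wide level within distance $1$ of $\Omega$ lie uniformly close to a single component of the preimage of $\Theta_0$. This component is unbounded, because the level is wide. The vertices in question include the $f$-images of the vertices of $\Omega$ at the previous level. So the components at consecutive wide levels belong to the same large piece. ∎

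*Proof of Proposition 4.1.* Fix a large $k$. Choose $D$ so that Lemma 4.8 applies beyond distance $D$ from $Ho$, and so that the boundary of $\mathcal O$ lies within distance $D$ of $Ho$.

Let $v\notin\mathcal O$ lie on a geodesic between points of $Ho$, at distance more than $D$ from $Ho$. Consider the maximal subsegment about $v$ that stays this far from $Ho$. It avoids $\mathcal O$. By Lemma 4.8, and since distinct large pieces have bounded coarse intersections, it stays near a single large piece $\widetilde W$. Let $P$ be the stabiliser of this piece.

The endpoints of the subsegment are near both $Ho$ and $\widetilde W$. There are finitely many $H$-orbits of pairs consisting of a vertex near $Ho$ and a piece near that vertex. So, after translating by $H$, the piece $\widetilde W$ belongs to a fixed finite list of pairwise $H$-inequivalent pieces, and both endpoints are near $(H\cap P)o$. Thus $v$ is near $\Omega_{H\cap P}$.

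Each $H\cap P$ is finitely generated by Proposition 2.2, and tame by induction. The ray of each of its tubes leaves every neighbourhood of $Ho$. So the ray eventually stays inside $\mathcal O$ or eventually stays outside it. Discard the tubes of the first kind. The remaining ones, together with those of Lemma 4.7, satisfy (T1).

For (T2), suppose that $s_i^no$ is within distance $r$ of $hs_j^mo$, with $n$ large. Then $m$ is large too. If either tube comes from Lemma 4.7, both points lie deep in the same component of $\mathcal O$. Hence $i=j$ and $h\in A_i$.

Otherwise the two tubes come from pieces $\widetilde W_i$ and $\widetilde W_j$ in the list. Axes of elements of $H$ running along $\widetilde W_i$ and along $h\widetilde W_j$ pass near $s_i^no$. Lemma 4.8, with $k$ much larger than $r$, gives $\widetilde W_i=h\widetilde W_j$. So the two pieces are the same and $h\in H\cap P$. Now (T2) for $H\cap P$ applies. ∎

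### 4.6 Proof of Theorem 1.4

Let $L\le G$ be nested and quasiconvex. If $L$ is free, it is locally quasiconvex and there is nothing to prove. Otherwise, by [Li, Theorem 1.1], $L$ is hyperbolic relative to finitely many mapping tori $P$ of finitely generated free groups, and every finitely generated subgroup of $L$ is relatively quasiconvex. The non-cyclic $P$ are fibred by (P1).

Choose $d$ so that, for each fibred $P$, the monodromy of $P\cap\operatorname{ht}^{-1}(d\mathbb Z)$ and its inverse are rotationless. Let $H\le L\cap\operatorname{ht}^{-1}(d\mathbb Z)$ be finitely generated. The intersections of $H$ with the $L$-conjugates of the groups $P$ are tame, by Propositions 2.2 and 4.1.

Relative quasiconvexity says that the transition points of geodesics joining points of $H$ lie within bounded distance of $H$ [Hr]. So, far from $H$, each such geodesic runs along a single peripheral coset. Two of them that pass near the same distant point run along the same coset, since otherwise a geodesic joining their endpoints would have a transition point there.

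This is the conclusion of Lemma 4.8, with peripheral cosets in place of large pieces and with $\mathcal O$ empty. The proof of Proposition 4.1 given after that lemma now shows that $H$ is tame. ∎

## 5. The nested case: the algorithm

This section proves Theorem 1.5. By (P3), $L=\pi_1(Z,o)$ for a compact non-positively curved cube complex $Z$. All complexes below come with local isometries to $Z$, so their universal covers are convex subcomplexes of $\widetilde Z$. Products are fibre products over $Z$. By convexity, distinct components of a product correspond to distinct double cosets, and their fundamental groups are the corresponding intersections.

### 5.1 Periodic cores

Let $\Delta$ be compact and connected, and let $\psi\colon\pi_1\Delta\to\mathbb Z$ be an epimorphism, with infinite cyclic cover $\hat\Delta$. After passing to a finite cyclic cover of $\Delta$, we can write $\hat\Delta=\bigcup_{i\in\mathbb Z}s^iD$, where $D$ is compact and connected and only consecutive translates meet. We call $\bigcup_{i\ge0}s^iD$ a *periodic end*.

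A connected complex is *periodic* if it consists of a compact complex with finitely many disjoint periodic ends attached along their first blocks $D$. Such a complex has a finite description. A vertex in an end is specified by a vertex of $\Delta$ and a *height*. The remaining vertices are given height $0$.

The *loop group* $A$ of an end is the image of its fundamental group in $L$. It is the union of the images $A_n$ of $\pi_1(D\cup\dots\cup s^nD)$. By van Kampen's theorem, $A_{n+1}=\langle A_n,sA_ns^{-1}\rangle$ for $n\ge1$, where $s$ is represented by a path in $D\cup sD$.

So $A$ is finitely generated if and only if $sA_ns^{-1}\le A_n$ for some $n\ge1$. In that case $\pi_1\Delta$ is an ascending HNN extension of $A$, and $\chi(\Delta)=0$.

By (P4), a periodic complex has finitely generated fundamental group if and only if all its loop groups are finitely generated. When this holds, we can compute generators by searching for such an $n$ in each end.

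**Lemma 5.1.** *Given a finitely generated $H\le L$ and $u\in L$, one can compute a periodic complex $Y$ with $\pi_1Y=H$, whose loop groups are non-trivial, and such that $\widetilde Y$ contains $o$ and $uo$.*

*Proof.* These properties of a finitely described $Y$ are semi-decidable, so it suffices to prove that $Y$ exists.

For each tube $(A_i,s_i)$, choose a finite connected subcomplex $B_i\subset\widetilde Z$ containing $o$, $s_io$, and the images of $o$ under generators of $A_i$. Let $\widetilde Y$ be the convex hull of $H\{o,uo\}\cup\bigcup_{i}\bigcup_{n\ge0}Hs_i^nB_i$. By (T1) and (P3), it lies within some distance $r$ of $Ho$ and the $H$-translates of the rays.

By (T2) and $(*)$, far out the $r$-neighbourhoods of the rays in $H\backslash\widetilde Z$ are disjoint. Each is identified with the $r$-neighbourhood of the same ray in $N_i\backslash\widetilde Z$, on which $s_i$ acts by translation.

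By the pigeonhole principle, two long stretches of $H\backslash\widetilde Y$ far along this ray are translates of each other. Replace everything beyond the first stretch by the periodic repetition of what lies between them. Local convexity is a local condition, and so is being joined to the ray by a short path. The result is therefore a connected, locally convex, periodic subcomplex of $H\backslash\widetilde Z$.

If the stretches are taken far enough out, it still carries $H$. Its ends contain translates of the $B_i$, so its loop groups are non-trivial. ∎

The complexes $\Delta$ at the ends of such a $Y$ have fibred fundamental groups, by (P1).

**Lemma 5.2.** *Let $(\Delta,\psi)$ describe an end of $Y$. Let $\Delta'\to\Delta$ be a local isometry, with $\Delta'$ compact and connected and $\pi_1\Delta'$ fibred. Then $\psi$ is non-zero on $\pi_1\Delta'$. The positive end of the corresponding infinite cyclic cover of $\Delta'$ has finitely generated loop group.*

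*Proof.* Pull back the end of $Y$ to $\Delta'$. Far out, the result is open and closed in $\Delta'\times Y$. If $\psi$ vanished on $\pi_1\Delta'$, then $\Delta'\times Y$ would have infinitely many components isomorphic to $\Delta'$. This contradicts the second part of Proposition 2.2.

So the end in question is an end of a component of $\Delta'\times Y$. That component has finitely generated fundamental group, by the first part of Proposition 2.2. Now apply (P4). ∎

### 5.2 The product of two cores

Let $Y$ and $Y'$ be given by Lemma 5.1 for $(H,u)$ and $(K,v)$. Let $\Pi$ be the component of $Y\times Y'$ containing the base vertex, so that $\pi_1\Pi=H\cap K$. A vertex of $Y\times Y'$ is specified by a finite amount of data and two heights $(m,m')$.

A *$k$-move* is the traversal of a power of an edge path of $Z$ of length at most $k$. The next lemma says that $\Pi$, viewed as a system with two counters, cannot compute anything.

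**Lemma 5.3.** *There is $k$ such that every vertex of $\Pi$ is reached from the base vertex by at most $k$ successive $k$-moves.*

*Proof.* Let $(\Delta_i,\psi_i)$ and $(\Delta'_j,\psi'_j)$ describe the ends of $Y$ and $Y'$.

Call the components of $\hat\Delta_i\times\hat\Delta'_j$ *sheets*. A sheet covers a component of $\Delta_i\times\Delta_j'$. Since $L$ is nested, the fundamental group of that component is trivial or has finite index in one of $\pi_1\Delta_i$ and $\pi_1\Delta'_j$. In the first case the sheet is compact, of bounded size.

In the second case, both characters are non-zero on this group, by Lemma 5.2. The deck group of the sheet is then of rank two, or is generated by a vector $(a,b)$ with $ab\ne0$. We call the sheet a *plane* if the rank is two, an *ascending line* if $ab>0$, and a *descending line* if $ab<0$.

Fix a large $M$, and call a vertex *axial* if $\min(m,m')\le M$. A compact sheet with no axial vertex is a whole component of $Y\times Y'$, so it does not meet $\Pi$. In a plane or a line, one move brings any vertex to an axial one. So it suffices to treat axial vertices.

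Call the components of $\hat\Delta_i\times Y'$ and of $Y\times\hat\Delta'_j$ *nodes*. An axial vertex with one large height lies in a node. Up to deck translations there are finitely many such vertices, and hence finitely many such nodes.

A node is *drifting* if it is preserved by a non-trivial deck translation. One move takes an axial vertex of a drifting node to a vertex of bounded heights. Every plane meets the axial region, away from the origin, in drifting nodes.

The axial vertices of a non-drifting node form a set of bounded diameter in that node, which we call a *station*.

Call an axial vertex of $\Pi$ a *hub* if its heights are below a large fixed bound, if it lies in a station containing such a vertex, or if it lies in a drifting node. Every hub is reached from the base vertex by boundedly many moves of bounded size.

Follow a path from an axial vertex of $\Pi$ to the first hub. An excursion through non-axial vertices stays in one sheet. If the sheet is compact or an ascending line, the excursion returns to the same station. If it is a descending line, the excursion returns to the same station, or it passes between a node of the first kind and a node of the second kind. Such a passage can be made in boundedly many moves. So, after deleting repetitions, we obtain a sequence of distinct stations joined by descending lines. The following claim shows that the sequence has at most three terms, which proves the lemma.

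*Claim. If a descending line joins two stations, then one of these stations meets no other descending line.*

Let $\sigma$ be the line. It is an infinite cyclic cover of a compact complex with fundamental group $S$. By symmetry, assume that $S$ has finite index in $\pi_1\Delta_i$. Let $\mathcal N\subset\hat\Delta_i\times Y'$ be the node of the station on that side.

We have $m\to+\infty$ along one end of $\sigma$, and $m'\to+\infty$ along the other. By Lemma 5.2, both ends have finitely generated loop groups. Hence $\pi_1\sigma=S\cap\ker\psi_i$ is finitely generated. It is the increasing union of conjugates of the loop group of either end, so it equals each of these loop groups.

The node $\mathcal N$ contains the end of $\sigma$ with $m'\to+\infty$. So $\pi_1\mathcal N$ contains $S\cap\ker\psi_i$, which has finite index in $\pi_1\hat\Delta_i$. By convexity, $\mathcal N$ embeds isometrically in a finite cover of $\hat\Delta_i$, in which the level sets of $m$ have bounded diameter. Therefore $\mathcal N$ has at most one end with $m\to-\infty$.

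Each descending line at the station provides such an end, and distinct lines provide distinct ends. This proves the claim. ∎

### 5.3 Proof of Theorem 1.5

Reading a fixed path $w$ defines a partial injection on the vertices of $Y$. Outside a finite set, it changes the height by an amount that depends only on the vertex of $\Delta_i$. So the relation "reading $w^l$ from $x$ leads to $y$", in the variables $(x,l,y)$, is effectively definable in Presburger arithmetic. The same holds for $Y'$, and hence for $Y\times Y'$.

For $k=1,2,\dots$, compute the set of vertices reached from the base vertex by at most $k$ successive $k$-moves, and test whether it is closed under adjacency. By Lemma 5.3, the test eventually succeeds. We have then computed the vertex set of $\Pi$, as a semilinear set.

*Coset intersection.* If $g\in Hu\cap Kv$, then a geodesic from $o$ to $go$ lies in both convex complexes $\widetilde Y$ and $\widetilde Y'$. So the vertex $(Huo,Kvo)$ belongs to $\Pi$. Conversely, any path in $\Pi$ from the base vertex to this vertex reads an element of $Hu\cap Kv$. This solves CIP.

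*Subgroup intersection.* Compute the dimension of the semilinear set.

Suppose first that the dimension is two. We show that $H\cap K$ is not finitely generated. The vertices of $\Pi$ with both heights large lie in planes and lines. The fundamental group of such a sheet contains the commutator subgroup of a fibred group. So each of these vertices lies on an essential loop of bounded length, and its lifts are within bounded distance of $\Omega_{H\cap K}$.

If $H\cap K$ were finitely generated, it would be tame. These vertices would then lie near the images of finitely many rays $s^no$. We claim that, along such a ray, each of the two heights is an affine function of $n$ up to bounded error.

If a power of $s$ lies in $H$, then $m$ is bounded. Otherwise the ray is proper in $H\backslash\widetilde Z$, so it eventually follows one end of $Y$. It then stays near a translate of $\widetilde\Delta_i$. A power of $s$ lies in the corresponding conjugate of $\pi_1\Delta_i$, and $m$ is given by $\psi_i$ up to bounded error. The same argument applies to $m'$, and the claim follows.

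So the heights of these vertices would lie near finitely many lines in $\mathbb Z^2$. This is impossible in dimension two.

Suppose now that the dimension is at most one. Then the vertex set consists of a finite set and finitely many arithmetic progressions. Far out, adjacent vertices lie on parallel progressions. After taking a common period in each direction, we see that $\Pi$ is a periodic complex, and we can compute a description of it. We claim that
$$H\cap K\text{ is finitely generated}\iff\chi(\Delta)=0\text{ for every end }(\Delta,\psi)\text{ of }\Pi.$$

The forward implication was noted in §5.1. For the converse, suppose that $\chi(\Delta)=0$. Since $\Delta$ is aspherical, $\pi_1\Delta$ is cyclic or fibred by (P1). If it is cyclic, the loop group of the end is trivial.

If it is fibred, note that one of the two heights, say $m$, tends to infinity along the end. So $\Delta$ maps to some $\Delta_i$, and $\psi$ is a positive multiple of the restriction of $\psi_i$. The loop group is then finitely generated by Lemma 5.2. This proves the equivalence.

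The condition $\chi(\Delta)=0$ is checked by counting cubes. When it holds at every end, we compute generators of $H\cap K$ as in §5.1. This solves SIP and completes the proof. ∎
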